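\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newcommand*{\ML}{\mathrm{ML}}
\newcommand*{\FO}{\mathrm{FO}}
\newcommand*{\Lmu}{\mathrm{L}_\mu}
\newcommand*{\twr}{\mathrm{twr}}
\newcommand*{\sz}{\mathrm{sz}}
\newcommand*{\szml}{\mathrm{sz}_{\ML}}
\newcommand*{\szmu}{\mathrm{sz}_{\mu}}
\newcommand*{\ordo}{\mathcal{O}}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\M}{\mathcal{M}}
\newcommand*{\bA}{\mathbb{A}}
\newcommand*{\bB}{\mathbb{B}}
\newcommand*{\bS}{\mathbb{S}}
\newcommand*{\join}{{\bigtriangleup}}
\renewcommand*{\phi}{\varphi}
\renewcommand*{\theta}{\vartheta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tight succinctness bounds and formula size games\\ for modal logic and $\mu$-calculus}
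\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hella and Vilander showed that translating a bisimulation invariant first-order formula of size $n$ into basic modal logic $\ML$ or the modal $\mu$-calculus $\Lmu$ can require a tower of exponentials of height $n/14-\ordo(1)$. We determine the height up to an additive constant: for both logics it is $n/6\pm\ordo(1)$. For formulas of any size with $q$ quantifiers the height is $q/2\pm\ordo(1)$, and for $2$-dimensional modal formulas of size $n$ it is $n/2\pm\ordo(1)$. We also prove the conjecture of Hella and Vilander that their formula size game for $\Lmu$ remains correct without the restriction to uniform strategies.
\end{abstract}

\section{Introduction}

Knowing that two logics define the same properties says little about the cost of translating one into the other. By van Benthem's theorem, every bisimulation invariant formula of first-order logic $\FO$ has an equivalent in basic modal logic $\ML$, and hence in the modal $\mu$-calculus $\Lmu$. This paper is about how large that equivalent has to be.

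Lower bounds for such questions are often proved with formula size games, which go back to Adler and Immerman \cite{AI}; see \cite{BKS,Pfau} for recent work on modal succinctness. Hella and Vilander \cite{HV} defined games of this kind for $\ML$ and $\Lmu$. They applied them to a property that has an $\FO$-definition of size $14n+3$, and showed that its definitions in $\ML$ and $\Lmu$ have size at least $\twr(n-1)$, the exponential tower of height $n-1$. For $\FO$-formulas of size $n$ this gives a tower of height $n/14-\ordo(1)$. For the $2$-dimensional modal logic $\ML^2$ their construction gives height $\log n-\ordo(1)$. In the other direction, Otto's bound on modal depth \cite{Otto} yields a tower of exponential height, and counting first-order types lowers this to about one exponential per quantifier. We know of no sharper bounds in the literature.

In the present paper we close these gaps. We show that \emph{two} quantifiers cost one exponential: the worst case for formulas with $q$ quantifiers and $m$ proposition symbols is a tower of height $q/2\pm\ordo(1)$ with $m$ on top. Our main theorem states that the worst case for formulas of size $n$, measured as in \cite{HV}, is
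\[
\twr\bigl(n/6\pm\ordo(1)\bigr).
\]
For $\ML^2$ it is $\twr(n/2\pm\ordo(1))$. All three results hold for both $\ML$ and $\Lmu$ as the target, so fixed points save only a bounded number of exponentials in the worst case. The lower bound of the main theorem needs three variables and no proposition symbols, while the upper bound has no restrictions on either.

Additionally, we settle a question about the game for $\Lmu$. In \cite{HV} this game is shown to characterize formula size only when the first player uses a \emph{uniform} strategy, that is, follows one formula in all plays. Hella and Vilander conjectured that this assumption is unnecessary. We prove the conjecture for arbitrary Kripke models. Ahvonen, Jaakkola and Kuusisto \cite{AJK} have proved an analogous statement, over finite models, for their game for the modal substitution calculus.

Our lower bound modifies the construction of \cite{HV} by using simulation in place of bisimulation. Similar encodings of large sets by shallow trees appear in \cite{DGKS,PSV}. Most of the work is in the upper bound. It uses the Feferman--Vaught method in the form of connection matrices; see \cite{LM}. Sankaran \cite{San} obtains Feferman--Vaught decompositions at a cost of one exponential per quantifier block. The closest precedent for our factor $1/2$ is the theorem of G\"oller, Jung and Lohrey \cite{GJL} that the complexity of satisfiability in $\mathbf{K}\times\mathbf{K}$ is governed by the smaller of the two modal depths. There each operator belongs to a fixed dimension. In our setting a quantifier ranges over both parts of a decomposed model, and a different argument is needed.

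Section 2 fixes notation. Section 3 proves the lower bounds, and Section 4 proves the matching upper bounds and the main theorem. Section 5 treats the game for $\Lmu$ and is independent of Sections 3 and 4. Section 6 concludes.

\section{Preliminaries}

We assume familiarity with $\ML$ and bisimulation \cite{BRV}, and with $\Lmu$ and its evaluation game \cite{BS}.

\subsection*{Models and logics}

Kripke models are over a finite set $\Phi$ of proposition symbols. The \emph{color} of a point is the set of symbols true at it. First-order formulas use equality, the accessibility relation $R$, unary predicates for $\Phi$, and the connectives $\neg,\land,\lor$. Implication is an abbreviation. We call $\phi(x)\in\FO$ \emph{invariant} if it is invariant under bisimulation. Formulas of $\ML$ and $\Lmu$ are in negation normal form, and $\top,\bot$ count as literals.

A \emph{tree} is a finite rooted tree model, pointed at its root. If $\bA$ is a finite set of trees, then $\join\bA$ is the tree whose root has the empty color and whose immediate subtrees are the members of $\bA$.

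\begin{theorem}[Otto \cite{Otto}]\label{otto}
An invariant formula of quantifier rank $k$ is equivalent to an $\ML$-formula of modal depth at most $2^k-1$.
\end{theorem}

\subsection*{Formula size}

Following \cite{HV}, the \emph{size} $\sz(\phi)$ counts the occurrences of atoms, binary connectives, quantifiers, modal operators and fixed point operators in $\phi$. Negations are free. For invariant $\phi$, let $\szml(\phi)$ and $\szmu(\phi)$ be the least sizes of an equivalent $\ML$-formula and an equivalent $\Lmu$-sentence. Clearly $\szmu(\phi)\le\szml(\phi)$, so we prove lower bounds for $\szmu$ and upper bounds for $\szml$.

\subsection*{Towers}

Let $\exp_0(x)=x$, $\exp_{h+1}(x)=2^{\exp_h(x)}$ and $\twr(h)=\exp_h(1)$. Fractional heights are rounded up, and all constants hidden by $\ordo$ are absolute. A quantity is $\exp_{h\pm\ordo(1)}(m)$ if, for some constant $c$, it lies between $\exp_{h-c}(m)$ and $\exp_{h+c}(m)$ whenever $h\ge c$.

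We use the following facts without comment. Sums, products and powers of two numbers bounded by $\exp_h(m)$ are bounded by $\exp_{h+\ordo(1)}(m)$. Moreover, $\exp_j(m+i)\le\exp_{j+i}(m)$ and $x\le\twr(x/6+\ordo(1))$.

\begin{lemma}\label{arith}
If $a,x_0,x_1,\dots$ are positive integers with $x_{i+1}\le 2^{x_i^a}$, then $x_i\le\exp_i(2ax_0^a)$.
\end{lemma}
\begin{proof}
Let $y_i=2ax_i^a$. Since $2a\le2^a\le 2^{y_i/2}$, we have $y_{i+1}\le 2a\cdot2^{y_i/2}\le2^{y_i}$.
\end{proof}

\section{Succinctness of FO: the lower bound}

\subsection{A property based on simulation}

Let $m=|\Phi|$. We define sets $\bB_h$ of trees and formulas $\gamma^h_B(x)$ for $B\in\bB_h$. The set $\bB_0$ consists of the $2^m$ one-point trees, and $\gamma_B^0$ describes the color of $B$. Let $\bB_{h+1}=\{\join\bS\mid\bS\subseteq\bB_h\}$ and
\[
\gamma^{h+1}_{\join\bS}(x):=\bigwedge_{B\in\bS}\exists y\bigl(R(x,y)\land\gamma^h_B(y)\bigr)\land\bigwedge_{B\in\bB_h\setminus\bS}\neg\exists y\bigl(R(x,y)\land\gamma^h_B(y)\bigr).
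\]
Then $|\bB_h|=\exp_{h+1}(m)$, and $B$ is the only tree in $\bB_h$ that satisfies $\gamma^h_B$. For a fixed $h$, define
\begin{align*}
\sigma_0(x,y)&:=\textstyle\bigwedge_{B\in\bB_h}\bigl(\gamma^h_B(x)\to\gamma^h_B(y)\bigr),\\
\sigma_{i+1}(x,y)&:=\forall z\bigl(R(x,z)\to\exists x(R(y,x)\land\sigma_i(z,x))\bigr),\\
\phi_{n,h}(x)&:=\forall y\forall z\bigl(R(x,y)\land R(x,z)\to\sigma_n(y,z)\bigr).
\end{align*}
Three variables suffice to write these formulas. Each step from $\sigma_i$ to $\sigma_{i+1}$ adds two quantifiers and increases the size by $6$. By induction, the truth of $\sigma_i(x,y)$ depends only on the bisimulation classes of $x$ and $y$. Hence $\phi_{n,h}$ is invariant.

\subsection{Antichains of trees}

The next lemma is a filtration argument. It takes the place of the game arguments in \cite{HV}.

\begin{lemma}\label{profile}
Let $\bA$ be a set of trees. Suppose that a sentence $\theta\in\Lmu$ is true in $\join\{T\}$ and false in $\join\{T,T'\}$ for all distinct $T,T'\in\bA$. Then $|\bA|\le2^{\sz(\theta)}$.
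\end{lemma}
\begin{proof}
Let the \emph{profile} of $T$ be the set of subformula occurrences $\xi$ such that the verifier wins the evaluation game of $\theta$ from $\xi$ at the root of $T$. Suppose that distinct $T,T'\in\bA$ have the same profile. The games on $\join\{T\}$ and $\join\{T,T'\}$ are identical until a subformula $\Diamond\xi$ or $\square\xi$ is reached. The winner of a play does not depend on a finite prefix, so from that position the verifier wins either game exactly when $\xi$ is in the common profile. Thus the two games have the same winner, a contradiction. There are at most $2^{\sz(\theta)}$ profiles.
\end{proof}

\begin{theorem}\label{lower}
If $n\ge1$ and $\exp_h(m)\ge4$, then $\szmu(\phi_{n,h})\ge\exp_{n+h-1}(m)$.
\end{theorem}
\begin{proof}
Let $\bA_0=\bB_h$ and $\bA_{i+1}=\{\join\bS\mid\bS\subseteq\bA_i,\ |\bS|=\lfloor|\bA_i|/2\rfloor\}$. We claim that $\sigma_i$ holds between the roots of $T,T'\in\bA_i$ if and only if $T=T'$. This is clear for $i=0$. If it holds for $i$, then $\sigma_{i+1}$ holds between $\join\bS$ and $\join\bS'$ exactly when $\bS\subseteq\bS'$. For sets of equal size this means $\bS=\bS'$.

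Next, $|\bA_i|\ge4\exp_{h+i}(m)$. For $i=0$ this follows from $2^x\ge4x$ for $x\ge4$. If $a=|\bA_i|\ge4x$ and $x\ge2$, then
\[
|\bA_{i+1}|=\binom{a}{\lfloor a/2\rfloor}\ge2^{\lfloor a/2\rfloor}\ge 2^{2x}\ge4\cdot2^x.
\]
By the claim, Lemma~\ref{profile} applies to $\bA_n$ and any sentence equivalent to $\phi_{n,h}$.
\end{proof}

\begin{corollary}\label{lowercor}
Let $n\ge1$.
\begin{enumerate}[(a)]
\item For $m=0$, the formula $\phi_{n,3}$ has size $6n+\ordo(1)$ and $2n+\ordo(1)$ quantifiers, and $\szmu(\phi_{n,3})\ge\twr(n+1)$.
\item For $m\ge4$, the formula $\phi_{n,0}$ has $2n+2$ quantifiers, and $\szmu(\phi_{n,0})\ge\exp_{n-1}(m)$.\qed
\end{enumerate}
\end{corollary}

\section{Succinctness of FO: the upper bound}

In this section $m\ge\max(1,|\Phi|)$. We bound the number of subtrees that a formula can tell apart, and then turn this bound into a modal formula. It is useful to control the Boolean branching of a formula as well as its quantifier rank.

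\begin{definition}
Let $w\ge1$. The class $\F(0,w)$ consists of all quantifier-free formulas, including $\top$ and $\bot$. The class $\F(k+1,w)$ consists of all Boolean combinations of at most $w$ formulas $\exists z\,\psi$ with $\psi\in\F(k,w)$.
\end{definition}

There is no bound on the number of free variables. By prenexing, every formula with $q$ quantifiers is equivalent to one in $\F(q,1)$.

\subsection{Pieces and contexts}

A finite model is \emph{acyclic} if it has no loops and no pairs of opposite edges, and its underlying undirected graph is a forest.

\begin{definition}
A \emph{piece} is an acyclic model with two distinct \emph{terminals} $s,t$, which have the empty color and are not adjacent. Its other points form its \emph{interior}. The \emph{empty piece} has no interior.

A \emph{context} is a finite model $C$ with a list of pairs of points, called \emph{slots}. The two points of a slot may coincide. The model $C[P_1,\dots,P_r]$ is the disjoint union of $C$ and the interiors of the pieces $P_i$, with the edges at the terminals of $P_i$ redirected to the corresponding points of the $i$th slot.
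\end{definition}

A \emph{pattern} is a loop-free context on points $s,t,z,y$ with slots $(s,y),(t,y),(z,y)$. Here $s,t,z$ are distinct, $y$ may equal one of them, and $s,t$ have the empty color. There are at most $\lambda:=4\cdot2^{12}\cdot4^m$ patterns.

\begin{lemma}\label{split}
If $z$ is an interior point of a piece $P$, then $P=D[P_1,P_2,P_3]$ for some pieces $P_i$ and a pattern $D$ whose points $s,t,z$ are those of $P$.
\end{lemma}
\begin{proof}
Extend the underlying forest of $P$ to an undirected tree, and let $y$ be the median of $s,t,z$ in it. Each component of $P\setminus\{s,t,z,y\}$ has all its outside neighbors in one of the sets $\{s,y\}$, $\{t,y\}$, $\{z,y\}$. Distribute the components among $P_1,P_2,P_3$ accordingly, and let $D$ be the submodel induced by $s,t,z,y$. If the two points of a slot coincide, leave the second terminal of its piece isolated.
\end{proof}

Suppose that $P$ fills a slot of a context. To \emph{split $P$ at $z$} is to move $z$ and $y$ into the context and replace that slot by three slots, filled with $P_1,P_2,P_3$. This does not change the model. The new context depends only on the old context, the slot and the pattern.

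Write $P\equiv_kP'$ if the pieces, with their terminals as parameters, satisfy the same formulas of quantifier rank at most $k$. Let $e_k$ be the number of classes of $\equiv_k$.

\begin{lemma}\label{types}
\begin{enumerate}[(a)]
\item If $P_i\equiv_kP_i'$ for all $i$, then $C[\bar P]$ and $C[\bar P']$ satisfy the same formulas of rank at most $k$ with parameters in $C$.
\item $e_k\le\exp_{k+\ordo(1)}(m)$.
\item The $i$-tuples of acyclic models realize at most $\exp_{i+j+\ordo(1)}(m)$ types of rank $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the Ehrenfeucht--Fra\"iss\'e game, the duplicator copies moves in $C$ and follows her winning strategies in the interiors.

(b) We have $e_0=1$. The $\equiv_{k+1}$-class of $P$ is determined by the set of rank $k$ types of the triples $(s,t,z)$ with $z$ in the interior. Indeed, any such type determines the type of $(s,t)$, and the set is empty only for the empty piece. By (a) and Lemma~\ref{split}, each such type is determined by a pattern and three $\equiv_k$-classes. Thus $e_{k+1}\le2^{\lambda e_k^3}$. Apply Lemma~\ref{arith} to $x_k=\max(2,e_k)$ with $a=2m+17$.

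(c) Mark the entries of the tuple by $i$ new proposition symbols and add two isolated terminals. An atom with parameters can be rewritten using the marks and at most two quantifiers. So the $\equiv_{j+2}$-class of this piece determines the type, and we apply (b) with $m+i$ in place of $m$.
\end{proof}

\subsection{One exponential for two quantifiers}

We first isolate the combinatorial reason for the factor $1/2$. Suppose that each $a\in A$ has a set $X_a$ and each $b\in B$ has a set $Y_b$, with $X_a\cap Y_b=\emptyset$. Let $*$ be a new symbol. For $z\in X_a$ put $(z_A,z_B)=(z,*)$, and for $z\in Y_b$ put $(z_A,z_B)=(*,z)$. Disjunctions of vectors are taken coordinatewise.

\begin{lemma}\label{two}
Let $\rho$ and $\gamma$ be functions with at most $L$ values each, let $G$ take values in $\{0,1\}^w$, and let $\beta:\{0,1\}^w\to\{0,1\}$. Then the matrix
\[
M(a,b)=\bigvee_{z\in X_a\cup Y_b}\beta\Bigl(\,\bigvee_{z'\in X_a\cup Y_b}G\bigl(\rho(a,z_A,z'_A),\gamma(b,z_B,z'_B)\bigr)\Bigr)
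\]
has at most $2^{2^{w+2}L^2}$ distinct rows, and the same bound holds for its columns.
\end{lemma}
\begin{proof}
Associate with $a$ the following data:
\begin{enumerate}[(1)]
\item the value $\rho(a,*,*)$;
\item the set $\{\rho(a,*,z')\mid z'\in X_a\}$;
\item for each value $g$ of $\gamma$, the set
$\bigl\{\bigl(\rho(a,z,*),\ \bigvee_{z'\in X_a}G(\rho(a,z,z'),g)\bigr)\bigm| z\in X_a\bigr\}$.
\end{enumerate}
Fix $b$. For $z\in Y_b$, the argument of $\beta$ is
\[
\bigvee_{z'\in Y_b}G\bigl(\rho(a,*,*),\gamma(b,z,z')\bigr)\lor\bigvee_{z'\in X_a}G\bigl(\rho(a,*,z'),\gamma(b,z,*)\bigr),
\]
which depends on $a$ only through (1) and (2). For $z\in X_a$, it is
\[
\bigvee_{z'\in Y_b}G\bigl(\rho(a,z,*),\gamma(b,*,z')\bigr)\lor\bigvee_{z'\in X_a}G\bigl(\rho(a,z,z'),\gamma(b,*,*)\bigr).
\]
The set of these vectors, as $z$ ranges over $X_a$, is determined by (3) with $g=\gamma(b,*,*)$. Hence the data determine the row of $a$. They have at most $L\cdot2^L\cdot(2^{2^wL})^L\le2^{2^{w+2}L^2}$ values. The argument for columns is symmetric.
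\end{proof}

\begin{definition}
The \emph{matrix} of a tuple $\bar\psi$ of formulas has a row for each sextuple $\bar P$ of pieces. It has a column for each pair $(C,\alpha)$, where $C$ is a context with six slots and $\alpha$ assigns points of $C$ to the free variables. The entry is the vector of truth values of $\bar\psi$ in $C[\bar P]$ under $\alpha$. Let $N(\bar\psi)$ be the larger of the number of distinct rows and the number of distinct columns.
\end{definition}

Clearly $N(\bar\psi)\le\prod_iN(\psi_i)$, and $N(\chi)\le N(\bar\psi)$ for any Boolean combination $\chi$ of $\bar\psi$. If $\psi$ has rank at most $k$, then its matrix has at most $e_k^6$ distinct rows by Lemma~\ref{types}(a), and so
\begin{equation}\label{cap}
N(\psi)\le2^{e_k^6}\le\exp_{k+\ordo(1)}(m).
\end{equation}

Splitting increases the number of slots. To return to six, the next proof fixes the classes of the original pieces in advance and absorbs the unsplit pieces into the context. Let $\ell:=77\lambda^2$.

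\begin{lemma}\label{step}
Let $\chi=\exists z\,\beta(\exists z'\psi_1,\dots,\exists z'\psi_w)$, where $\beta$ is a Boolean function. If $H\ge\max(N(\bar\psi),2^w)$, then $N(\chi)\le2^{H^{2\ell+9}}$.
\end{lemma}
\begin{proof}
Write $P\sim P'$ if $\bar\psi$ has the same truth values in $C[P]$ and $C[P']$ for every context $C$ with one slot and every assignment into $C$. Padding with five empty pieces shows that $\sim$ has at most $H$ classes. Equivalent pieces are also interchangeable in contexts with more slots, since the other pieces can be absorbed into the context.

Fix pieces $Q_1,\dots,Q_6$. Let $A$ be the set of all $\bar P$ with $P_i\sim Q_i$ for every $i$, and let $B$ be the set of all column indices $(C,\alpha)$ for $\chi$. For $a=\bar P$ let $X_a$ be the disjoint union of the interiors, and for $b=(C,\alpha)$ let $Y_b$ be the domain of $C$. We apply Lemma~\ref{two} to this block of the matrix of $\chi$.

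Given $z,z'\in X_a\cup Y_b$, first split at $z$ if it is an interior point. Then split at $z'$ if it is still an interior point. The \emph{shape} of this process consists of two items:
\begin{itemize}
\item either the fact that $z\in C$, or the slot and pattern of the split at $z$;
\item either the fact that $z'\in C$, or which of the at most two points added by the first split equals $z'$, or the slot and pattern of the split at $z'$.
\end{itemize}
There are at most $(1+6\lambda)(3+8\lambda)\le\ell$ shapes. At the end, at most six of the pieces result from splitting. List them in the order of their slots and pad the list with empty pieces to a sextuple $\bar P'$. Once a decomposition is fixed for each instance of Lemma~\ref{split}, the shape and $\bar P'$ depend only on $(a,z_A,z'_A)$.

All assigned points, including $z$ and $z'$, now lie in the context. We may therefore replace each unsplit $P_i$ by $Q_i$ without changing the truth values of $\bar\psi$. Absorb these pieces $Q_i$ into the context and add dummy slots for the padding. The model becomes $C'[\bar P']$, with an assignment $\alpha'$ into $C'$. The pair $(C',\alpha')$ depends only on $(b,z_B,z'_B)$ and the shape.

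Let $\rho(a,z_A,z'_A)$ consist of the shape and the row vector of $\bar P'$ in the matrix of $\bar\psi$. Let $\gamma(b,z_B,z'_B)$ be the function sending each shape to the column vector of the corresponding $(C',\alpha')$. Shapes that disagree with $(z_B,z'_B)$ about which points lie in $C$ are sent to a default column. Then $\rho$ and $\gamma$ together determine the truth values of $\bar\psi$ at $(z,z')$. They have at most $\ell H\le H^\ell$ and $H^\ell$ values, respectively.

Since $2^{w+2}\le H^3$, Lemma~\ref{two} shows that the block has at most $K:=2^{H^{2\ell+3}}$ distinct rows and at most $K$ distinct columns. The rows of the whole matrix fall into at most $H^6$ blocks. So it has at most $H^6K\le K^{H^6}$ distinct rows and at most $K^{H^6}=2^{H^{2\ell+9}}$ distinct columns.
\end{proof}

\begin{lemma}\label{matrix}
If $\phi\in\F(k,w)$ and $w\le\exp_h(m)$, then $N(\phi)\le\exp_{(k+h)/2+\ordo(1)}(m)$.
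\end{lemma}
\begin{proof}
For $k\le h$ use \eqref{cap}. Otherwise choose $h'\in\{h,h+1\}$ so that $k-h'$ is even. Let $N_j$ be the least integer $\ge2$ that bounds $N$ on $\F(j,w)$; it exists by \eqref{cap}.

A formula in $\F(j+2,w)$ is a Boolean combination of at most $w$ formulas to which Lemma~\ref{step} applies with $H=N_j^w$. Hence $N_{j+2}\le2^{N_j^a}$ for $a=w(2\ell+10)$. Lemma~\ref{arith} gives
\[
N_k\le\exp_{(k-h')/2}\bigl(2aN_{h'}^a\bigr).
\]
Both $a$ and $N_{h'}$ are at most $\exp_{h+\ordo(1)}(m)$, and the claim follows.
\end{proof}

\subsection{From matrices to modal formulas}

For a tree $T$, let $P_T$ be the piece with interior $T$ and one further edge, from $s$ to the root of $T$. If $U$ is a tree with a slot $(u,u)$, then $U[P_T]$ is the result of attaching $T$ below $u$.

Write $T\approx_\phi T'$ if $T$ and $T'$ agree on $\phi(x)$, and $U[P_T]$ and $U[P_{T'}]$ agree on $\phi(x)$ for all such $U$ and $u$. Let $I(\phi)$ be the number of classes of $\approx_\phi$. Padding $P_T$ with empty pieces shows that $I(\phi)\le2N(\phi)$.

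\begin{lemma}\label{modal}
If $\phi(x)$ is invariant and has rank at most $k$, then $\szml(\phi)\le2^{\ordo((m+I(\phi))2^k)}$.
\end{lemma}
\begin{proof}
Replacing an immediate subtree by an equivalent one preserves the class of a tree. By invariance, bisimilar trees are equivalent. Hence the class of a tree is a function $f(p,S)$ of the color $p$ of its root and the \emph{set} $S$ of classes of its immediate subtrees.

Let $\hat p$ be the conjunction of literals describing $p$. For each class $c$, define
\[
\chi_{c,0}:=\bigvee_{f(p,\emptyset)=c}\hat p,\qquad
\chi_{c,j+1}:=\bigvee_{f(p,S)=c}\Bigl(\hat p\land\bigwedge_{c'\in S}\Diamond\chi_{c',j}\land\square\bigvee_{c'\in S}\chi_{c',j}\Bigr).
\]
By induction, $\chi_{c,j}$ holds in a tree exactly when its truncation at depth $j$ belongs to $c$, and $\sz(\chi_{c,j})\le2^{\ordo((m+I(\phi))(j+1))}$.

Let $d=2^k-1$, and let $\chi$ be the disjunction of the $\chi_{c,d}$ over the classes that satisfy $\phi$. Then $\chi$ and $\phi$ agree on trees of depth at most $d$. Every pointed model is $d$-bisimilar to such a tree. Both formulas are invariant under $d$-bisimulation, $\phi$ by Theorem~\ref{otto}. Thus they are equivalent.
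\end{proof}

Lemmas~\ref{matrix} and~\ref{modal} give the following bound.

\begin{theorem}\label{rank}
If $\phi(x)\in\F(k,\exp_h(m))$ is invariant, then $\szml(\phi)\le\exp_{(k+h)/2+\ordo(1)}(m)$.\qed
\end{theorem}

\begin{corollary}\label{quant}
Over invariant formulas with at most $q$ quantifiers and at most $m\ge1$ proposition symbols, the maxima of $\szml$ and $\szmu$ are both $\exp_{q/2\pm\ordo(1)}(m)$.
\end{corollary}
\begin{proof}
For the upper bound, apply Theorem~\ref{rank} with $h=0$ to the prenex form. The lower bound is Corollary~\ref{lowercor}(b) if $m\ge4$. If $m\le3$, then $\exp_j(m)\le\twr(j+2)$ and part (a) suffices.
\end{proof}

\begin{remark}
Theorem~\ref{rank} is also tight for positive $h$. For $m\ge4$, the formula $\phi_{n,h-1}$ belongs to $\F(2n+h+1,\exp_h(m))$ after adding dummy quantifiers. By Theorem~\ref{lower}, the height $(k+h)/2$ is therefore correct up to an additive constant whenever $1\le h\le k-3$.
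\end{remark}

\subsection{The bound in terms of size}

If the atoms of a formula link all its variables together, then each quantifier comes with an atom and a connective. In that case there are at most $n/3+\ordo(1)$ quantifiers, which explains the height $n/6$. In general there can be more, and we show that essentially only the two largest linked groups of variables matter.

\begin{theorem}\label{main}
Over invariant $\FO$-formulas of size at most $n$, the maxima of $\szml$ and $\szmu$ are both $\twr(n/6\pm\ordo(1))$.
\end{theorem}
\begin{proof}
The lower bound is Corollary~\ref{lowercor}(a). For the upper bound, let $\phi(x)$ be invariant and of size $n$, and let $\Phi$ consist of the symbols occurring in it. Prenexing preserves size, so assume that $\phi$ is prenex, with $q$ distinct bound variables other than $x$.

Join two variables by an edge if they occur in a common atom. Let $k_1\ge k_2\ge\cdots$ be the numbers of bound variables in the components of this graph, with $k_2=0$ if it is connected. Put $r=q-k_1-k_2$ and $m=|\Phi|+r+1$. There are at least $k_1+k_2-2+|\Phi|$ atoms, and the number of binary connectives is one less than the number of atoms. Hence $n\ge q+2(k_1+k_2-2+|\Phi|)-1$, which gives
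\begin{equation}\label{budget}
\frac{k_1+k_2}{2}+\frac m6\le\frac n6+1.
\end{equation}

Call the first component and its variables \emph{major}, and the others \emph{minor}. There are at most $r+2$ minor components. We eliminate the minor quantifiers in exchange for Boolean branching.

Let $\psi$ be obtained from $\phi$ by deleting an initial part of the quantifier prefix. Call $x$ and the variables of the deleted quantifiers \emph{open}. Consider an acyclic model with an assignment to the open variables. For each minor component, with $i$ open variables and $j$ other variables, take the rank $j$ type of the assigned $i$-tuple. The list of these types is the \emph{state} at $\psi$. We always have $i+j\le k_2+1$, and $r+2\le m+1$. By Lemma~\ref{types}(c), there is thus a number $w\le\exp_{k_2+\ordo(1)}(m)$ that bounds the number of states at every $\psi$.

For each state $\varepsilon$ at $\psi$, we construct a formula $\psi_\varepsilon$ that has only major variables and agrees with $\psi$ whenever the state is $\varepsilon$. If $\psi$ has no major quantifiers, these formulas are quantifier-free. If it has $j>0$ major quantifiers, they are all Boolean combinations of one common list of at most $w$ formulas $\exists z\,\chi$ with $\chi\in\F(j-1,w)$. The construction is by induction on $\psi$.
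\begin{itemize}
\item If $\psi$ is quantifier-free, the state determines every atom containing a minor variable. Replace these atoms by their truth values.
\item If $z$ is major, the states at $\psi$ and $\exists z\,\psi$ are the same. Put $(\exists z\,\psi)_\varepsilon=\exists z\,\psi_\varepsilon$. These formulas form the new list.
\item If $z$ is minor, the state $\varepsilon$ at $\exists z\,\psi$ determines the set of states $\varepsilon'$ at $\psi$ that arise from the possible values of $z$. This is because a type of rank $j+1$ determines the rank $j$ types of its one-point extensions. Let $(\exists z\,\psi)_\varepsilon$ be the disjunction of the corresponding $\psi_{\varepsilon'}$. The list does not change.
\end{itemize}
Universal quantifiers are dual. In the end we obtain at most $w$ formulas $\phi_\varepsilon\in\F(k_1,w)$.

Suppose that the trees $T$ and $T'$ agree on $\phi$, that $P_T\equiv_{k_2}P_{T'}$, and that $P_T$ and $P_{T'}$, padded with empty pieces, have equal rows in the matrix of each $\phi_\varepsilon$. By Lemma~\ref{types}(a), the trees $U[P_T]$ and $U[P_{T'}]$ have the same state $\varepsilon$ at $\phi$. They agree on $\phi_\varepsilon$, and hence on $\phi$. So $T\approx_\phi T'$. Lemma~\ref{matrix} with $h=k_2+\ordo(1)$ and inequality \eqref{budget} now give
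\[
I(\phi)\le2e_{k_2}\prod_\varepsilon N(\phi_\varepsilon)\le\exp_{(k_1+k_2)/2+\ordo(1)}(m)\le\twr(n/6+\ordo(1)).
\]
Since $\phi$ has rank at most $n$, Lemma~\ref{modal} completes the proof.
\end{proof}

\begin{remark}
The DAG-size of a formula is at least logarithmic in its size. The theorem therefore stays true if the $\ML$- and $\Lmu$-formulas are measured by DAG-size.
\end{remark}

\subsection{The bound for $2$-dimensional modal logic}

Formulas of $\ML^2$ are evaluated at pairs of points. The operators $\Diamond_i$ and $\square_i$ move the $i$th coordinate along $R$, and we allow a literal to refer to either coordinate. As in \cite{HV}, a formula defines a property of $(\M,u)$ by evaluation at $(u,u)$. This property is bisimulation invariant.

\begin{corollary}
Over $\ML^2$-formulas of size at most $n$, the maxima of $\szml$ and $\szmu$ are both $\twr(n/2\pm\ordo(1))$.
\end{corollary}
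\begin{proof}
For $m=0$ and $h=3$, the formula $\sigma_0$ is equivalent to a fixed $\zeta\in\ML^2$. Then $\square_1\square_2(\square_1\Diamond_2)^j\zeta$ has size $2j+\ordo(1)$ and is equivalent to $\phi_{j,3}$. Corollary~\ref{lowercor}(a) gives the lower bound.

Conversely, a formula of size $n$ with $q$ modal operators and $m$ literals has $q+m\le n$. Its standard translation has $q$ quantifiers. Corollary~\ref{quant} gives the upper bound $\exp_{q/2+\ordo(1)}(m)\le\twr(n/2+\ordo(1))$.
\end{proof}

\section{The formula size game for $\Lmu$ without uniformity}

\subsection*{The rules of the game}

We recall the game of \cite[Section 5]{HV}. Fix a finite $\Phi$, sets $\bA_0$ and $\bB_0$ of pointed models, a number $k$, and a cardinal $\kappa$ larger than each of the models. A \emph{clocked model} is a pointed model together with ordinals below $\kappa$, called \emph{clocks}, for some fixed point variables.

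The players are S and D. A position is a partially labelled syntax tree with a current vertex. Each vertex has a natural number, its \emph{resource}, and finite sets of \emph{left} and \emph{right} clocked models, marked new or old. Initially D chooses finite subsets of $\bA_0$ and $\bB_0$. These become the new left and right models, without clocks, of an unlabelled root with resource $k$.

A \emph{round} at the current vertex $v$ goes as follows. If the resource of $v$ is $0$, then D wins. If $v$ is unlabelled, S labels it with a literal, a connective, a modal operator, a binder for a fresh variable, or a variable bound above $v$. A connective receives two children, and a modal operator or binder receives one. The resources of the children are chosen by S and sum to one less than the resource of $v$.

The new models at $v$ are then marked old and \emph{processed} according to the label. A model that is sent to a vertex is added there as new.
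\begin{itemize}
\item $\lor$: S sends each left model to at least one child. Each right model is sent to both. D chooses which child becomes current.
\item $\Diamond$: S chooses a successor of each left model. D sends to the child a subset of these, and a finite set of successors of the right models. Clocks are inherited, and the child becomes current.
\item $\mu X$: S chooses a clock for $X$ in each left model, and then D does so in each right model. The models are sent to the child, which becomes current.
\item $X$, bound by $\mu X$: If there are no models to process, S wins. If a left model has clock $0$ for $X$, then D wins. Right models with clock $0$ for $X$ are not sent on. In the other models this clock is lowered, by S on the left and then by D on the right, and the clocks of variables bound below $\mu X$ are erased. These models are sent to the child of the binder, which becomes current.
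\item Literal: S wins if it is true in all left models and false in all right models. Otherwise D wins.
\end{itemize}
The rules for $\land$, $\square$ and $\nu$ are obtained by exchanging left and right. If S cannot make a required choice, he loses.

A strategy of S is \emph{uniform} if the trees it builds in all plays are initial parts of the syntax tree of one formula, with the resources bounding the sizes of the subformulas. By \cite[Theorem 5.6]{HV}, S has a uniform winning strategy if and only if some sentence of size at most $k$ \emph{separates} $\bA_0$ from $\bB_0$, that is, holds throughout $\bA_0$ and fails throughout $\bB_0$.

\subsection*{Playing against all formulas at once}

We use the bounded evaluation game of Hella, Kuusisto and R\"onnholm \cite{HKR}. Its positions consist of a vertex in the syntax tree of a sentence $\theta$ and one clocked model. The verifier chooses the child at $\lor$, the successor at $\Diamond$ and the clock at $\mu X$. The falsifier does so at $\land$, $\square$ and $\nu X$. At a variable, the player who set its clock lowers it, the clocks of inner variables are erased, and play returns to the child of the binder. A player who cannot move loses, and at a literal the verifier wins exactly when it is true.

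By \cite[Sections 3 and 4]{HKR}, every play is finite, so the game is determined. Moreover, since $\kappa$ exceeds the cardinality of the model, the verifier wins from the root if and only if $\theta$ is true.

We let D be the falsifier for left models and the verifier for right models. A clocked model at a vertex of $\theta$ is \emph{$\theta$-bad} if D has a winning strategy from that position. Raising one of her clocks preserves badness, because she can go on making the same choices.

Identify vertices with their addresses in $\{1,2\}^*$, and name each variable after the vertex that binds it. Then there are finitely many sentences of size at most $k$. We call them \emph{candidates}.

\begin{lemma}\label{careful}
In the formula size game, D can make her choices of subsets and clocks so that the following hold for every candidate $\theta$, however she chooses between children.
\begin{enumerate}[(a)]
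\item If $\theta$ does not separate $\bA_0$ from $\bB_0$, then some initial model at the root is $\theta$-bad.
\item Suppose that a round at $v$ processes a $\theta$-bad model, and that the labels on the path from the root to $v$ agree with $\theta$. Then either D wins in this round, or the round sends to some vertex a $\theta$-bad model that lies one move further in the evaluation game.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), D includes one counterexample for each candidate that does not separate the sets.

For (b), a bad model at a literal makes D win. If S is to move in the evaluation game from a bad position, then all his moves lead to bad positions, and if he has none, he also loses the formula size game. In these cases D only needs to keep all the successors that S chooses.

Suppose that D is to move in the evaluation game. At a connective the model is sent to both children, and it is bad at one of them. At a modal operator, she includes one bad successor for each of the finitely many pairs of a candidate $\theta$ and a $\theta$-bad model. At a binder or variable, she has a winning clock value for each candidate for which the model is bad. She chooses the largest of these finitely many values. This is a legal choice, and it preserves badness for all these candidates.
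\end{proof}

\subsection*{Extracting a formula from a strategy}

A strategy that is not uniform may label the same vertex differently in different plays. We assemble a formula from several plays, and let the plays branch at a vertex only when it can never be visited again.

\begin{theorem}\label{game}
The following conditions are equivalent:
\begin{enumerate}[(1)]
\item S has a winning strategy in the formula size game for $\bA_0$, $\bB_0$ and $k$.
\item S has a uniform winning strategy in this game.
\item Some $\Lmu$-sentence of size at most $k$ separates $\bA_0$ from $\bB_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(3)\Rightarrow(2)$ is part of \cite[Theorem 5.6]{HV}, and $(2)\Rightarrow(1)$ is trivial. We prove $(1)\Rightarrow(3)$.

Fix a winning strategy of S, and fix choices for D as in Lemma~\ref{careful}. A \emph{run} is an initial part of a play that follows these and stops at the start of a round. It \emph{ends at} its current vertex. Only the choices between children remain free, so a run has at most two extensions by one round. Since S wins every such play at a finite stage, K\H{o}nig's lemma shows that there are finitely many runs.

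We define a sentence $\theta$ from the root down. With each vertex $v$ we choose a run $\pi_v$ ending at $v$ such that
\begin{equation}\tag{$*$}\label{last}
\text{every run that properly extends $\pi_v$ ends strictly below $v$.}
\end{equation}
For the root, take a maximal run ending there. Given $\pi_v$, let the label of $v$ in $\theta$ be its label in the round following $\pi_v$. For each child $u$ of $v$, this round can lead to $u$. Let $\pi_u$ be maximal among the runs that extend the resulting run and end at $u$.

The current vertex only ever stays fixed, moves to a child or moves to an ancestor. So a play cannot leave the subtree of $u$ without reaching $v$ or a vertex above it, and \eqref{last} for $v$ excludes this. By maximality, $\pi_u$ satisfies \eqref{last}. Every vertex of $\theta$ has positive resource, because S wins. Hence the construction terminates, and $\theta$ is a candidate.

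Call a clocked model \emph{recorded at $v$} if it is present at $v$, new or old, at the end of $\pi_v$. Such a model is processed in a round at $v$ that either belongs to $\pi_v$ or immediately follows it. In that round the labels on the path to $v$ agree with $\theta$, since labels never change during a play.

We claim that whatever this round sends to a vertex $u$ is recorded at $u$. Models are never removed from a vertex, so it suffices to show that the round belongs to $\pi_u$. If $u$ is a child of $v$, this holds by construction. Otherwise $v$ is labelled with a variable, and $u$ is $v$ or an ancestor of $v$. The round then produces a run $\pi$ ending at $u$. Since $\pi_u$ is an initial part of $\pi_v$, one of $\pi$ and $\pi_u$ extends the other. By \eqref{last}, $\pi$ does not properly extend $\pi_u$. This proves the claim.

Suppose that $\theta$ does not separate $\bA_0$ from $\bB_0$. By Lemma~\ref{careful}(a), a $\theta$-bad model is recorded at the root. Since D never wins, Lemma~\ref{careful}(b) and the claim show that every recorded $\theta$-bad model is followed in the evaluation game by another one. This gives an infinite play of the bounded evaluation game, a contradiction.
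\end{proof}

\section{Conclusion}

We have determined the height of the tower in van Benthem's theorem up to an additive constant. It is one sixth of the size of the first-order formula, or one half of its number of quantifiers, and it stays the same when the target is $\Lmu$. For $\ML^2$ it is one half of the size. The factor $1/6$ reflects the way symbols are counted, whereas the factor $1/2$ for quantifiers does not depend on this convention. We have not tried to optimize the additive constants.

We have also shown that the game of Hella and Vilander characterizes formula size in $\Lmu$ with no condition on strategies. As every play is finite \cite[Lemma 5.4]{HV}, the game is determined, so every true lower bound on formula size is witnessed by a winning strategy of D. The questions in \cite{HV} about polynomial translations into guarded form and out of vectorial form are not addressed here, and they remain natural targets for the game.

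\end{document}
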